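\documentclass[twocolumn,showpacs,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}

\title{Phase-shifts and optimal noise in stochastic resonance beyond linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the two-state model of stochastic resonance under sinusoidal forcing of any frequency and any amplitude up to threshold. We prove that the phase-shift decreases strictly with the noise intensity, and deduce a fixed order for the optimal noise intensities of four measures of the response. We find a frequency, with the best possible constant, above which the switch-phase distribution never has a second peak. This distribution and the mean number of switches give the signal-to-noise ratio exactly, whereas the inflection-point method proposed from experiments on a Chua circuit can miss the optimal noise by an arbitrarily large factor. For slow forcing the response amplitude has at least two maxima, one of them where the sine of the phase-shift equals the ratio of the forcing amplitude to its threshold.
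\end{abstract}

\pacs{05.40.-a,02.50.Ey}
\maketitle

\section{Introduction}

In stochastic resonance, noise helps a bistable system to follow a periodic force that is too weak to switch it unaided \cite{rmp}. The effect is measured by the response amplitude, the signal-to-noise ratio \cite{mw}, the work done by the force \cite{iwai} or the statistics of the switches \cite{mas,talkner}, and each measure defines its own optimal noise intensity. The standard framework for comparing them is the two-state model \cite{mw}, which describes the inter-well dynamics when intra-well relaxation is fast \cite{tl}. Beyond linear response it has been solved for rectangular forcing \cite{ip,casado} and analyzed at weak noise \cite{sjh,stocks}. For sinusoidal forcing the switching statistics are known as multiple integrals over the rates \cite{talkner}, but their dependence on the noise is hard to read from these expressions.

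Whether the phase-shift between force and response is a monotonic or a bell-shaped function of the noise was debated in the early literature \cite{gamma,dykman,jh}. The accepted explanation is that inter-well hopping alone gives a monotonic curve, and that the bell shape needs intra-well motion. To our knowledge the monotonicity has been derived only in limiting cases, chiefly linear response. For arbitrary amplitudes Deg\"unther et al.\ \cite{dks} obtained an upper bound on the phase-shift. Korneta et al.\ \cite{kgmt} measured phase-shifts in a Chua circuit forced just below threshold. They found that the inter-well phase-shift is monotonic and agrees with the average switch phase. They also observed two ways of losing synchronization: at low frequencies the switch-phase distribution acquires a second peak, as in the Schmitt trigger \cite{mas}, while at high frequencies it only flattens. Finally, they proposed to locate the maximum of the signal-to-noise ratio at the inflection point of a probability computed from this distribution, and suggested that their conclusions hold generally.

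In this paper we treat these questions exactly in the two-state model. Our central result is a proof that the phase-shift is monotonic at every frequency and every amplitude up to threshold. We then locate the frequency that separates the two de-synchronization mechanisms. We show that the inflection-point method is not general, and replace it by a switch-phase method that is exact at all amplitudes and frequencies. Lastly we derive a rule, involving only the average switch phase, for the best synchronization under slow forcing.

\section{Theoretical setup and results}

The forcing is $E=A\sin\theta$, with $\theta=\omega t$ and $A>0$. The inter-well response is a step function $S(\theta)=\pm1$. We consider the periodic regime of a symmetric system, in which $S(\theta+\pi)$ has the same statistics as $-S(\theta)$. The first harmonic of $m(\theta)=\langle S(\theta)\rangle$ is written $M\sin(\theta-\Phi)$, so that a lag counts as positive. Let $\nu$ be the mean number of upward switches per period and $f_+(\theta)$ the probability density of their phases. As in Ref.~\cite{kgmt}, the order parameter $\rho$ and the average switch phase $\Phi_+$ are given by
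\begin{equation}
\rho e^{i\Phi_+}=\int_0^{2\pi}f_+(\theta)e^{i\theta}d\theta .
\end{equation}
Up to a factor that depends only on $\omega$, the signal-to-noise ratio is
\begin{equation}
R=\frac{(\pi M)^2}{N},\quad
N=\lim_{n\to\infty}\frac1n\Var\int_0^{2\pi n}\!\!Se^{i\theta}d\theta ,
\end{equation}
where $\Var Y=\langle|Y-\langle Y\rangle|^2\rangle$.

These quantities obey elementary identities that do not depend on the dynamics. Each switch changes $S$ by $\pm2$, so
\begin{equation}
m'(\theta)=2\nu[f_+(\theta)-f_+(\theta+\pi)].\label{balance}
\end{equation}
The first Fourier coefficient of this equation reads $\pi Me^{i\Phi}=4\nu\rho e^{i\Phi_+}$. Let $Z_n=\sum\pm e^{i\theta_l}$ be the sum over the switches in $n$ periods, signed by their direction. Integration by parts gives $\int_0^{2\pi n}Se^{i\theta}d\theta=2iZ_n+O(1)$. Hence
\begin{equation}
\Phi=\Phi_+,\qquad M=\frac4\pi\nu\rho,\qquad R=\frac{2\nu\rho^2}{F},\label{ident}
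\end{equation}
with $F=\lim\Var Z_n/(2\nu n)=N/(8\nu)$. The agreement of the two phases seen in Ref.~\cite{kgmt} is thus exact, also for chaotic dynamics.

From now on $S$ is a Markov process, with rate $W(E)>0$ for upward switches and $W(-E)$ for downward ones. We assume that $W$ is smooth and that $W(E)/W(-E)=e^{2E/D}$, where $D$ is the noise intensity. We write $\Gamma(E)=W(E)+W(-E)$, $r_\pm=W(\pm A\sin\theta)/\omega$, $\gamma=r_++r_-$ and $a=A/D$. The master equation is
\begin{equation}
m'=\gamma(m_0-m),\qquad m_0=\tanh(a\sin\theta),\label{master}
\end{equation}
and $\nu f_+=r_+(1-m)/2$. The periodic solution satisfies $m(\theta+\pi)=-m(\theta)$ and equals
\begin{equation}
m(\theta)=\frac{\int_{\theta-\pi}^{\theta}\gamma(y)m_0(y)e^{-\int_y^\theta\gamma}\,dy}{1+e^{-\int_0^\pi\gamma}} .\label{solution}
\end{equation}
The main example is that of Arrhenius rates,
\begin{equation}
W(E)=W_0e^{-(U-E)/D},\label{arr}
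\end{equation}
for which the threshold amplitude is $A=U$ and
\[
\gamma=k\cosh(a\sin\theta),\qquad k=\frac{2W_0}{\omega}e^{-U/D}.
\]
For these rates we shall use the bounds
\begin{equation}
|m|\le\min\Big(\tanh a,\int_0^\pi\!\gamma\Big),\qquad |m-m_0|\le\frac ak .\label{easy}
\end{equation}
The first follows from Eq.~(\ref{solution}). The second follows from $(m-m_0)'+\gamma(m-m_0)=-m_0'$, since $\gamma\ge k$ and $|m_0'|\le a$.

\result{1} \emph{Suppose that at a given $D$, for $0<E\le A$,}
\begin{equation}
\frac{\partial\Gamma}{\partial D}>0,\qquad
g(E)\equiv\frac{1}{E\Gamma}\frac{\partial\Gamma}{\partial E}\ge0,\qquad
\frac{\partial g}{\partial E}\le0 .\label{hyp}
\end{equation}
\emph{Then $0<\Phi<\pi/2$, and at every frequency}
\[
\partial\Phi/\partial D<0,\qquad \partial\Phi/\partial\omega>0 .
\]
\emph{For Arrhenius rates with $A\le U$, $\Phi$ decreases strictly from $\pi/2$ to $\arctan(\omega/2W_0)$ as $D$ goes from $0$ to $\infty$. For each $A>U$ it fails to be decreasing at high enough frequencies.}
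\medskip

To prove this we turn Eq.~(\ref{master}) into a self-adjoint problem and count sign changes, as in the classical theory of variation-diminishing operators \cite{karlin}. Let $x=\theta-\pi/2$, $s=\sin x$ and $c=\cos x$. Throughout this proof $x\in[0,\pi/2]$, and integrals run over this interval.

Both $\gamma$ and $m_0$ are even in $x$. The even part $\zeta$ and the odd part $\eta$ of $m$ therefore obey $\zeta'=-\gamma\eta$ and $\eta'=\gamma(m_0-\zeta)$, with $\eta(0)=0$ and $\zeta(\pi/2)=0$. Eliminating $\zeta$,
\begin{equation}
\cL\eta\equiv-(\eta'/\gamma)'+\gamma\eta=\mu,\quad \eta(0)=\eta'(\pi/2)=0,\label{bvp}
\end{equation}
where $\mu=-m_0'=as\sech^2(ac)$. Note that $\mu$ increases with $x$, while $\gamma$ is non-increasing by (\ref{hyp}). We have $M\sin\Phi=\frac4\pi\int\eta s$ and $M\cos\Phi=\frac4\pi\int\zeta c=\frac4\pi\int\gamma\eta s$, so
\begin{equation}
\tau\equiv\tan\Phi=\frac{\int\eta s}{\int\gamma\eta s}.\label{tan}
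\end{equation}

We use the following \emph{sign rule}. Suppose that $y$ has a fixed strict sign on an open subinterval and that $yy'=0$ at both of its ends. Then $\cL y$ takes that sign somewhere in the subinterval. Indeed, the integral of $y\cL y$ over it equals that of $y'^2/\gamma+\gamma y^2$, which is positive.

The rule gives $\eta\ge0$. At a zero of $\eta$ in $(0,\pi/2]$ we would have $\eta'=0$ and $\eta''=-\gamma\mu<0$, which is impossible. So $\eta>0$ there, and $0<\Phi<\pi/2$. Next, $q=\eta'/\gamma$ satisfies $q'=\gamma\eta-\mu$. Hence $\cL q=(\mu/\gamma)'\ge0$ with $q'(0)=q(\pi/2)=0$, and the rule gives $q\ge0$.

Let $w$ solve the adjoint problem
\begin{equation}
\cL w=(1-\tau\gamma)s,\qquad w(0)=w'(\pi/2)=0,
\end{equation}
and put $v=-w'/\gamma$ and $z=w+\tau s$. Then
\begin{equation}
v'=s-\gamma z,\qquad z'=\tau c-\gamma v .\label{vz}
\end{equation}
Let a dot denote the derivative with respect to a parameter. Equation~(\ref{bvp}) gives $\cL\dot\eta=\dot\mu-\dot\gamma\eta-(\dot\gamma\eta'/\gamma^2)'$. We multiply by $w$, integrate by parts, and insert the result in the derivative of the identity $\int(1-\tau\gamma)\eta s=0$. This yields
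\begin{equation}
\dot\tau\int\gamma\eta s=\int\dot\mu w-\int\dot\gamma J,\qquad J=z\eta+vq .\label{var}
\end{equation}

Consider the first term on the right. By self-adjointness, $\int\mu w=\int(1-\tau\gamma)\eta s=0$. Since $1-\tau\gamma$ is non-decreasing, the sign rule forbids $w$ to be positive at one point and negative at a later one. As $\int\mu w=0$, there is an $x_*\in(0,\pi/2)$ with $w\le0$ on $[0,x_*]$ and $w\ge0$ on $[x_*,\pi/2]$. In particular $v(0)\ge0$. When the parameter is $D$, the ratio $\ell=\dot\mu/\mu=[2ac\tanh(ac)-1]/D$ decreases with $x$. Therefore
\begin{equation}
\int\dot\mu w=\int[\ell(x)-\ell(x_*)]\mu w\le0 .\label{first}
\end{equation}

For the second term we show that $J>0$ on $(0,\pi/2)$. Equations~(\ref{vz}), together with $\eta'=\gamma q$ and $q'=\gamma\eta-\mu$, give
\begin{align}
\gamma J&=s\eta-\eta^2(v/\eta)',\label{J1}\\
J'&=\tau c\eta+sq-\mu v,\label{J2}\\
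\frac{\cL v}{c}&=\tau-\frac{(s/\gamma)'}{c}=\tau-\frac{1+A^2s^2g(Ac)}{\gamma}.\label{Lv}
\end{align}
By (\ref{hyp}), the right-hand side of Eq.~(\ref{Lv}) is non-increasing in $x$.

Suppose that $v>0$ and $(v/\eta)'>0$ at an interior point $x_1$. Set $\lambda=v(x_1)/\eta(x_1)>0$ and $y=v-\lambda\eta$. Then $y$ passes from negative to positive values at $x_1$, while $y(0)\ge0$ and $y(\pi/2)<0$. So $x_1$ separates an interval where $y<0$ from a later one where $y>0$, both bounded by zeros of $y$. By the sign rule, $\cL y$ is negative at some point and positive at a later one. This is impossible, because $\cL y/c=\cL v/c-\lambda\mu/c$ is decreasing. Equation~(\ref{J1}) now shows that $J>0$ at every interior point where $v>0$.

At an interior point with $J\le0$ we must then have $v\le0$, and Eq.~(\ref{J2}) gives $J'>0$. To the left of such a point $J$ would stay negative and increasing all the way to $x=0$. This contradicts $J(0)=v(0)q(0)\ge0$. Hence $J>0$.

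If the parameter is $D$, then $\dot\gamma>0$, and Eqs.~(\ref{var}) and (\ref{first}) give $\dot\tau<0$. If it is $\omega$, then $\dot\mu=0$ and $\dot\gamma=-\gamma/\omega$, so $\dot\tau>0$. This proves the general statement.

For Arrhenius rates $g=\tanh(E/D)/(ED)$ and $\partial_D\ln\Gamma=[U-E\tanh(E/D)]/D^2$, so (\ref{hyp}) holds for all $D$ when $A\le U$. Since $\eta$ is non-decreasing and $\gamma$ is non-increasing, Chebyshev's integral inequality gives $\int\gamma\eta s\le\int\gamma s\int\eta s$. Together with $\gamma\ge k$ this yields, for any $A$,
\begin{equation}
k\le\cot\Phi\le k\,\frac{\sinh a}{a}.\label{bounds}
\end{equation}
The left inequality is the symmetric case of the bound of Ref.~\cite{dks}. Both limits of $\Phi$ follow, because $k\sinh a\le W_0/\omega$ for $A\le U$.

For $A>U$ let $\theta_*=\arcsin(U/A)$ and $D\to0$. Then $m_0\to1$ on $(0,\pi)$, $\gamma\to\infty$ on $(\theta_*,\pi-\theta_*)$ and $\gamma\to0$ on $(\pi-\theta_*,\pi+\theta_*)$, in each case uniformly on compact subsets. So $m\to1$ on $(\theta_*,\pi+\theta_*)$ and $\Phi\to\theta_*$. If $\omega>2W_0\tan\theta_*$, this is smaller than the limit of $\Phi$ as $D\to\infty$. The proof is complete.

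Conditions (\ref{hyp}) also cover other rates. An example is the quadratic barrier $W=W_0\exp[-U(1-E/2U)^2/D]$, for which they hold whenever $\tanh(A/D)\ge A/2U$. In what follows we use the rates (\ref{arr}) with $A\le U$, except in Result 4.

Result 1 allows us to compare different measures of the response. The work done by the force per period is $\pi AM\sin\Phi$, and the equal-time correlation between force and response is $\frac12AM\cos\Phi$. Fast intra-well motion can be represented by adding to $S$ a term $\chi E$ with constant $\chi>0$. The phase-shift $\Phi_V$ of this total response obeys
\begin{equation}
\cot\Phi_V=\cot\Phi+\frac{\chi A}{M\sin\Phi}.\label{V}
\end{equation}
By (\ref{easy}), $M\to0$ both as $D\to0$ and as $D\to\infty$. So $\Phi_V$, the work, the amplitude and the correlation vanish at both ends, and each has a global maximum.

\result{2} \emph{Let $D_V$, $D_W$, $D_M$ and $D_C$ be positions of global maxima of these four quantities, in that order. At every frequency and every $A\le U$,}
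\begin{equation}
D_V<D_W<D_M<D_C .
\end{equation}

To see this, let a positive function have a global maximum at $D_1$, and multiply it by a positive factor with positive derivative. The product is smaller at every $D<D_1$ than at $D_1$, and its derivative at $D_1$ is positive. Its global maxima therefore lie above $D_1$. By Result 1 the factors $1/\sin\Phi$ and $\cos\Phi$ are of this kind, which gives the last two inequalities. Similarly, the right-hand side of Eq.~(\ref{V}) is larger at every $D>D_W$ than at $D_W$, and has a positive derivative at $D_W$. This gives the first. The distinction between the extremum of the phase-shift and that of the amplitude, made for weak forcing in Ref.~\cite{jh}, thus persists up to threshold.

We turn to the shape of the switch-phase distribution, which distinguishes the two de-synchronization mechanisms. Define
\begin{equation}
\omega_c=\frac2e\,\frac AU\,W_0 .
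\end{equation}

\result{3} \emph{If $\omega\ge\omega_c$, then $f_+$ has exactly one peak at every noise intensity. If $\omega\le\omega_c/12$, it has at least two peaks at $D=U$. The constant $2/e$ cannot be lowered: for any fixed $\omega/\omega_c<1$ there are at least two peaks at $D=U$ when $A/U$ is small enough.}
\medskip

Let $j=\nu f_+$. Since $r_+r_-=k^2/4$, the master equation gives $j'=k^2/4-Bj$ with $B=\gamma-a\cos\theta$. The logarithmic slope $\xi=j'/j$ then satisfies
\begin{align}
&\xi'+\frac{k^2}{4j}\,\xi=-B',\label{xi}\\
&B'=a\sin\theta\Big[1+k\cos\theta\,\frac{\sinh(a\sin\theta)}{\sin\theta}\Big].\label{B}
\end{align}
The function $\xi$ is analytic and not identically zero. Between consecutive zeros enclosing positive values of $\xi$, the product $\xi\exp\int k^2/(4j)$ must rise and later fall. So $-B'$ takes a positive and later a negative value there. The signs are reversed where $\xi<0$. Thus $B'$ changes sign around the circle at least as often as $\xi$ does.

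Put $\epsilon=A/U\le1$, $y=U/D$ and $\sigma=|\sin\theta|\in(0,1)$. Convexity gives $\sinh(\epsilon y\sigma)\le\epsilon\sinh(y\sigma)$. The maximum over $y$ of $e^{-y}\sinh(y\sigma)$ is reached where $\tanh(y\sigma)=\sigma$. At that point $y\ge1$ and $\sinh(y\sigma)=\sigma/\sqrt{1-\sigma^2}$. Consequently
\[
k|\cos\theta|\,\frac{\sinh(a\sigma)}{\sigma}\le\frac{2W_0\epsilon}{e\,\omega}=\frac{\omega_c}{\omega}.
\]
For $\omega\ge\omega_c$ the bracket in Eq.~(\ref{B}) is non-negative. Then $\xi$ changes sign only twice, and $f_+$ has one peak.

Now take $D=U$, so that $a=\epsilon$ and $ka=\omega_c/\omega\equiv\kappa$. By (\ref{easy}), $4j/k\ge1-a/k$ at $\theta=0,\pi$, and $4j/k\le\sech a+ae^a/k$ at $\theta=\pm\pi/2$. So there are two peaks if $k(1-\sech a)>a(1+e^a)$. For $a\le1$ we have $1-\sech a\ge a^2/(2\cosh1)$. It therefore suffices that $\kappa>2(1+e)\cosh1$, a number smaller than 12.

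Finally fix $\kappa>1$ and let $\epsilon\to0$. Then $k\to\infty$, $k^2/(4j)=k[1+O(\epsilon)]$, and $B'/\epsilon\to\sin\theta\,(1+\kappa\cos\theta)$ uniformly. The periodic solution of Eq.~(\ref{xi}) is
\[
\xi(\theta)=-\int_{-\infty}^\theta B'(y)\exp\Big(-\int_y^\theta\frac{k^2}{4j}\Big)dy .
\]
Hence $k\xi/\epsilon\to-\sin\theta\,(1+\kappa\cos\theta)$, which changes sign four times. This proves Result 3.

We next show how to obtain the optimal noise intensity from switch phases. Equation~(\ref{ident}) already shows that the amplitude is largest where $\nu\rho$ is. The signal-to-noise ratio also involves correlations between switches, through $F$. For a Markov process these can be recovered from the histogram, by inverting the expression of Ref.~\cite{talkner} for the density of switches.

\result{4} \emph{For any symmetric two-state Markov process with positive periodic rates,}
\begin{equation}
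R=\frac{2\nu\rho^2}{\int_0^{2\pi}f_+|u|^2d\theta},\quad
u(\theta)=\int_\theta^\infty e^{iy-\int_\theta^y\gamma}\,dy,\label{snr}
\end{equation}
\emph{and $\gamma$ is determined by $\nu$ and $f_+$ through}
\begin{align}
\gamma(\theta)&=2\nu\Big[\frac{f_+(\theta)}{1-m(\theta)}+\frac{f_+(\theta+\pi)}{1+m(\theta)}\Big],\label{inv1}\\
m(\theta)&=\nu\Big[2\int_{\theta-\pi}^\theta f_+(y)\,dy-1\Big].\label{inv2}
\end{align}

Equation~(\ref{inv2}) is the integral of Eq.~(\ref{balance}) over half a period. Equation~(\ref{inv1}) follows from $\nu f_+=r_+(1-m)/2$ and the symmetry. For $y>\theta$ the covariance of $S(\theta)$ and $S(y)$ is $C(\theta)\exp(-\int_\theta^y\gamma)$, with $C=1-m^2$. Therefore
\begin{equation}
N=2\,\mathrm{Re}\int_0^{2\pi}Ce^{-i\theta}u\,d\theta .\label{N}
\end{equation}
From $u'=\gamma u-e^{i\theta}$ we get $e^{-i\theta}=\gamma\bar u-\bar u'$. An integration by parts then gives $N=\int_0^{2\pi}(2\gamma C+C')|u|^2d\theta$. With $m_0=(r_+-r_-)/\gamma$, the master equation gives
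\[
2\gamma C+C'=2\gamma(1-mm_0)=4\nu[f_+(\theta)+f_+(\theta+\pi)].
\]
Since $u(\theta+\pi)=-u(\theta)$, we obtain $F=\int_0^{2\pi}f_+|u|^2d\theta$, which proves Eq.~(\ref{snr}).

Maximizing Eq.~(\ref{snr}) over the noise gives the optimum of the signal-to-noise ratio exactly. It requires no knowledge of the barrier, of the amplitude or of the form of the rates.

The formula simplifies in two limits. As $a\to0$ at fixed $k$, both $|u|^2$ and $\sin^2\Phi$ tend to $1/(1+k^2)$. For high frequencies, note first that $|u|\le2$, because $u$ is an average of $\int_\theta^{\theta'}e^{iy}dy$ over the end point $\theta'$. The difference $u-ie^{i\theta}$ has derivative $\gamma u$ and changes sign under a shift by $\pi$. Its modulus is thus at most $\int_0^\pi\gamma\le2\pi W_0/\omega$. So $F\to1$ as $\omega\to\infty$, while $\Phi\to\pi/2$ by Eq.~(\ref{bounds}). It follows that
\begin{equation}
R\simeq\frac{2\nu\rho^2}{\sin^2\Phi_+},
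\end{equation}
with vanishing relative error, both for weak forcing at any frequency and for fast forcing at any $A\le U$.

The method of Ref.~\cite{kgmt} does not use $\nu$. It considers the probability $P$ that a switch phase lies within $\pi/2$ of the main peak of $f_+$, and selects the inflection point of $P$ as a function of the noise.

\result{5} \emph{In the limit $\omega\to\infty$, $f_+$ does not depend on $U$, whereas the maximum of $R$ lies in the interval $|D-U/2|<A$. No rule based only on the limiting distributions can therefore locate this maximum for all $U$. In particular, every inflection point of the limiting curve $P(D)$ satisfies $D\le A/a_0$, with a universal constant $a_0>0$.}
\medskip

By (\ref{easy}), $m=O(1/\omega)$ uniformly in $\theta$ and $D$. Since also $F\to1$ uniformly, we find
\begin{equation}
f_+\to\frac{e^{a\sin\theta}}{2\pi I_0(a)},\qquad
\frac{\omega R}{2\pi W_0}\to e^{-U/D}\frac{I_1(a)^2}{I_0(a)},\label{fast}
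\end{equation}
where $I_n$ are modified Bessel functions. The second limit is uniform in $D$, and vanishes as $D\to0$ and as $D\to\infty$. At its maximum $U-2D=A(2I_2/I_1-I_1/I_0)$. The inequalities $0<I_{n+1}<I_n$ then give $|D-U/2|<A$. On the other hand,
\[
P\to\frac12+\frac{\int_0^\pi\sinh(a\sin\theta)\,d\theta}{2\pi I_0(a)}=\frac12+\frac a\pi+O(a^3).
\]
This is an analytic function of $a$ alone. Its second derivative with respect to $D$ is $(a/D^2)(aP_{aa}+2P_a)$, which is positive for $a$ below some $a_0>0$. This proves Result 5.

As $A/U\to0$, the ratio of the noise selected by the inflection point to the true optimum tends to zero. The disagreement is already present at large finite $\omega$. Indeed, Eq.~(\ref{solution}) is smooth in $(a,k)$ up to $k=0$, and the limiting peak of $f_+$ is non-degenerate. So $P$ converges together with its derivatives on compact intervals of $D$. For small $A/U$ and large $\omega$ it is then strictly convex on the whole interval $|D-U/2|\le A$, which contains the global maximum of $R$. This does not conflict with the measurements of Ref.~\cite{kgmt}, where the amplitude was kept close to threshold. At fixed $A/U$, Eq.~(\ref{fast}) makes both noise levels fixed multiples of $U$, independent of the frequency.

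We finally consider slow forcing. An additional maximum of the signal-to-noise ratio at weak noise is known to occur beyond linear response \cite{stocks,casado}. An optimal tuning based on the concentration of switching times, with a different measure of quality, was studied in Ref.~\cite{hi}. Here we locate the maximum by means of the phase-shift, and show that it also appears in the amplitude.

\result{6} \emph{Fix $A<U$ and let $L=\ln(2W_0/\omega)\to\infty$. Let $D_*$ be the noise intensity, unique by Result 1, at which}
\begin{equation}
\sin\Phi_+=A/U .\label{rule}
\end{equation}
\emph{Then each of $R$, $M$ and $\rho$ has a local maximum at $D_*[1+o(1)]$, and}
\begin{equation}
D_*=\frac{U^2-A^2}{UL}\,[1+o(1)].\label{Dstar}
\end{equation}
\emph{The amplitude $M$ has another local maximum at $D=(U/L)[1+o(1)]$.}
\medskip

Write $D=1/(bL)$, so that $a=bAL$ and $k=e^{L(1-bU)}$. We denote by $\delta$ any term that is exponentially small in $L$. First let $b$ lie in a compact subset of the interval $1/U<b<1/(U-A)$, on which all the estimates below are uniform. Then $r_+=\frac12e^{a(\sin\theta-\sin\theta_0)}$, where $\theta_0\in(0,\pi/2)$ is given by $\sin\theta_0=(bU-1)/(bA)$. On $[0,\pi]$ we have $r_-=\delta$.

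Put $H(\theta)=\int_0^\theta r_+$ and $G=e^{-H}$. Let $T\in[0,\pi]$ be a random phase with $\mathrm{Prob}(T>\theta)=G(\theta)$ for $\theta<\pi$. Note that $G(\theta)=\delta$ for any fixed $\theta>\theta_0$. The probability $p=(1-m)/2$ obeys $p'=-r_+p+\delta$ on $[0,\pi]$, so $p=p(0)G+\delta$. Then $p(0)=1-p(\pi)=1+\delta$, and $m=\langle\sgn(\theta-T)\rangle+\delta$.

By symmetry, $\nu$ equals the mean number of switches of either direction in $[0,\pi]$. The downward ones contribute $\delta$, so $\nu=p(0)-p(\pi)+\delta=1+\delta$. Using $\int_0^\pi\sgn(\theta-T)e^{i\theta}d\theta=2ie^{iT}$ and Eq.~(\ref{ident}) we obtain
\begin{equation}
\rho e^{i\Phi}=\langle e^{iT}\rangle+\delta,\qquad \pi M/4=\rho+\delta .\label{slow1}
\end{equation}
Moreover $C=4G(1-G)+\delta$, and $|u|\le2$ gives $G(\theta)u(\theta)=\int_\theta^\pi e^{iy}G(y)\,dy+\delta$. For $\theta<y$ the covariance of $\sgn(\theta-T)$ and $\sgn(y-T)$ is $4[1-G(\theta)]G(y)$. The integrand of Eq.~(\ref{N}) has period $\pi$, so
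\begin{equation}
N=2\Var(2ie^{iT})+\delta=8(1-\rho^2)+\delta .\label{slow2}
\end{equation}

It remains to find the spread of $T$. Outside the event $T=\pi$ we can write $\ln H(T)=X$, where $e^X$ is a unit exponential variable. This is the familiar Gumbel law, with $\Var X=\pi^2/6$. Define $\theta_1$ by $H(\theta_1)=1$, so that $\theta_1\to\theta_0$. Laplace's method gives $(\ln H)'=a\cos\theta\,[1+o(1)]$ on compact subsets of $(0,\pi/2)$. Hence $a\cos\theta_0\,(T-\theta_1)\to X$ for each value of $X$.

The concavity of the sine also gives $(\ln H)'\ge a\cos\theta$ on $(0,\pi/2)$. Fix $\theta_2\in(\theta_0,\pi/2)$. Then $a|T-\theta_1|\le|X|/\cos\theta_2$ when $T\le\theta_2$, and the event $T>\theta_2$ has probability $\delta$. By dominated convergence, $a\cos\theta_0\,[e^{i(T-\theta_1)}-1]\to iX$ in mean square. With
\[
\Lambda(b)=(a\cos\theta_0/L)^2=b^2A^2-(bU-1)^2,
\]
Eqs.~(\ref{slow1}) and (\ref{slow2}) give $\Phi\to\theta_0$ and
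\begin{gather}
R/L^2\to12\Lambda/\pi^2,\\
\lim L^2(1-\rho)=\lim L^2\Big(1-\frac{\pi M}{4}\Big)=\frac{\pi^2}{12\Lambda}.\label{slow3}
\end{gather}
The parabola $\Lambda$ has its maximum at $b=U/(U^2-A^2)$, which lies inside the interval. There $\sin\theta_0=A/U$, and $\theta_0$ increases strictly with $b$. Locally uniform convergence now gives the three local maxima and Eq.~(\ref{Dstar}).

For fixed $b<1/U$, (\ref{easy}) gives $m=m_0+\delta$, and so
\[
1-\frac{\pi M}{4}=\int_0^{\pi/2}[1-\tanh(a\sin\theta)]\sin\theta\,d\theta+\delta .
\]
Since $\int_0^\infty y(1-\tanh y)\,dy=\pi^2/24$, we find $L^2(1-\pi M/4)\to\pi^2/(24A^2b^2)$. This limit decreases to $\pi^2U^2/(24A^2)$ as $b$ increases to $1/U$. By Eq.~(\ref{slow3}), the limit from the other side is twice as large. For every small $h>0$ and all large $L$, $M$ is therefore larger at $b=1/U-h/2$ than at $b=1/U\pm h$. It has a local maximum between the last two values, which completes the proof.

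The rule (\ref{rule}) needs only the average switch phase and the ratio of the amplitude to its threshold. It selects the most precise timing within the range of noise where the system switches once per half period. For $R$ this maximum is only a local one. At fixed $D$ the bounds $|u|\le1/k$ and $\nu=O(k)$ show that $R$ grows at least as $1/\omega$, which exceeds $L^2$. The global maximum should be found from Eq.~(\ref{snr}). The two maxima of $M$ are shallow, since $\pi M/4$ differs from 1 only by $O(L^{-2})$ near them.

\section{Conclusions}

We have proved that the phase-shift of the two-state model with Arrhenius rates decreases strictly with the noise at all frequencies and all amplitudes up to threshold, and that this range of amplitudes cannot be enlarged. As a consequence, four measures of the response always reach their maxima in the same order. De-synchronization through a second peak is impossible above the frequency $2W_0A/(eU)$, and does occur below one twelfth of it. The switch-phase distribution locates the optimal noise exactly once it is combined with the mean number of switches, while its inflection point does not do so in general. For slow forcing, the best timing in the synchronized regime is reached at $\sin\Phi_+=A/U$.

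The identities (\ref{ident}) hold for any symmetric two-valued response for which the averages exist, and so apply directly to the Chua circuit. The other results are theorems about the Markov model. They describe a given device only as far as its switching follows instantaneous rates, which excludes, for example, delays due to the motion within a chaotic attractor. The dependence of the inflection point on the amplitude in Result 5, and the rule (\ref{rule}), could be tested in the circuit by forcing it well below threshold.

\end{document}
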